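\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Gaussian Quantiles for Heavy-Tailed Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

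\begin{document}
\maketitle

\begin{abstract}
We determine the exact asymptotic minimax length of a confidence interval for a mean when nothing is known beyond a bound $\sigma^2$ on the variance. Existing estimators guarantee an error of $\sigma\sqrt{2\log(2/\delta)/n}$ with probability $1-\delta$, which exceeds the Gaussian value $\sigma z_\delta/\sqrt n$ at every level $\delta$. For each $\delta$ below an absolute constant, we construct an estimator whose error exceeds the Gaussian value with probability at most $\delta(1+O(1/n))$, uniformly over all distributions. As a result, heavy tails cost only $O(\log(1/\delta))$ additional observations, however fine the target accuracy. The Gaussian quantile remains attainable while $\log(1/\delta)=o(\sqrt n)$. It is unattainable when $\log(1/\delta)$ is a large multiple of $\sqrt n$, and also when $\delta\geq 1/4$. For estimators that may depend on $\delta$, this answers a question of Devroye, Lerasle, Lugosi and Oliveira on ``truly sub-Gaussian'' estimation. The proof rests on a distribution-uniform asymptotic e-variable whose shortfall from mean one pays for the error of the normal approximation.
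\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

Confidence intervals for a mean are usually computed as though the data were Gaussian. Let $X_1,\dots,X_n$ be iid with mean $\mu$ and variance $\sigma^2$, and let $z_\delta$ be the number that $|N(0,1)|$ exceeds with probability $\delta$. For each fixed distribution, the sample mean satisfies
\begin{equation}\label{eq:clt}
P\left(|\overline X_n-\mu|>\frac{\sigma z_\delta}{\sqrt n}\right)\longrightarrow\delta .
\end{equation}
This convergence is far from uniform. At every sample size there is a distribution for which Chebyshev's inequality describes the sample mean essentially correctly \cite[Proposition 6.2]{catoni}.

Robust estimators restore uniformity, but with a larger multiplier. Catoni \cite{catoni} constructed an estimator that is valid for all distributions with variance at most $\sigma^2$, with $z_\delta$ replaced by approximately $\sqrt{2\log(2/\delta)}$. Gaussian data show that nothing below $z_\delta$ is possible. The ratio of the two multipliers tends to one as $\delta\to0$, and in this sense Catoni's estimator is optimal. At any given level, however, a gap remains, and it does not close as $n$ grows.

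\begin{tcolorbox}[breakable,sharp corners,colback=gray!6]
Suppose that a Monte Carlo average must be accurate to within $\eps$, except with probability $10^{-6}$, and that only a bound on the variance is available. The Gaussian multiplier is $4.89$ and Catoni's is $5.39$. The rigorous guarantee therefore asks for about $21\%$ more runs than the normal approximation does, however small $\eps$ is. The existing bounds do not say whether heavy tails really require these runs.
\end{tcolorbox}

Devroye, Lerasle, Lugosi and Oliveira \cite{dllo} raised this issue among their open problems. They asked for which classes of distributions, and down to which levels, one can find \emph{truly sub-Gaussian} estimators, meaning estimators $\muhat$ with
\begin{equation}\label{eq:question}
P\left(|\muhat-\mu|>\frac{\sigma z_\delta}{\sqrt n}\right)\leq(1+o(1))\,\delta
\end{equation}
uniformly over the class. With only two moments there is no uniform central limit theorem to appeal to, since sums of such variables can approach any centered infinitely divisible law with variance at most one.

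In this work we show that \eqref{eq:question} is nevertheless attainable under a variance bound alone. Our argument has a parallel in the approach of Chugg, Gauthier, Jordan, Ramdas and Waudby-Smith \cite{chugg} to distribution-uniform inference. They work with statistics that behave like the Gaussian likelihood ratio $\exp(rZ-r^2/2)$ and whose expectation is asymptotically at most one, uniformly over a class. Such an asymptotic e-variable is called \emph{sharp} if its expectation tends to one. We make sharpness quantitative. For a suitable e-variable, either the expectation is well below one, in which case there is probability to spare, or it is close to one, in which case a very accurate normal approximation holds. The shortfall turns out to be larger than the approximation error in every case.

\subsection{Contributions and outline}

After setting up the problem and the e-variable in Section~\ref{sec:prelims}, we prove the following.
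\begin{enumerate}
\item Section~\ref{sec:construct} constructs a deterministic estimator whose failure probability at the Gaussian radius is at most $\delta\exp(Cz_\delta^4/n)$, for all $\delta$ below an absolute constant $\delta_0$ (Theorem~\ref{thm:main}). The bound is nonasymptotic.
\item It follows that the number of observations needed for accuracy $\eps$ at level $\delta\leq\delta_0$ is $z_\delta^2\sigma^2/\eps^2+O(\log(1/\delta))$ (Corollary~\ref{cor:samples}). The first term is exactly the Gaussian requirement.
\item Section~\ref{sec:range} shows that both restrictions on $\delta$ are needed. No estimator satisfies \eqref{eq:question} for a fixed $\delta\geq1/4$, or when $\log(1/\delta)$ is a large multiple of $\sqrt n$ (Corollary~\ref{cor:range}).
\end{enumerate}
The question in \cite{dllo} asks for \eqref{eq:question} at all levels in a range $[\delta_{\min},1)$, preferably with a single estimator. Item 3 shows that, taken literally, this is impossible for the class of all laws with a given variance. Item 1 shows that it becomes possible once large levels are excluded and the estimator may depend on $\delta$. We have not computed $\delta_0$, and we make no claim about any particular numerical level. Section~\ref{sec:conclusions} lists what remains open, and Appendix~\ref{app:proofs} contains the longer proofs.

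\subsection{Related work}

Lee and Valiant \cite{leevaliant} attained Catoni's leading constant without knowing the variance. Van Parys and Zwart \cite{vanparys} derived optimal estimators for moment classes by convex analysis. For bounded variance and fixed confidence, their upper and lower bounds agree in the limit $\delta\to0$. In several dimensions, the leading constant was studied by Gupta, Hopkins and Price \cite{ghp} and recently obtained by Rubtsov \cite{rubtsov}. These results concern the constant in front of $\sqrt{\log(1/\delta)}$, and so determine the logarithm of the failure probability to first order. Our concern is the failure probability itself, including at a fixed level.

Gaussian quantiles have been recovered under other conditions. Oliveira, Orenstein and Rico \cite{oor} approximate the tails of the trimmed mean by Gaussian tails when more than two moments are controlled. Romano and Wolf \cite{romanowolf} and Austern and Mackey \cite{austern} give finite-sample intervals of asymptotically Gaussian width for bounded data. Ramdas and Martinez-Taboada \cite{rmt} give Gaussian-efficient finite-sample confidence sets for unbounded means, with a width that depends on the data. Here the width is fixed in advance, and the guarantee is uniform over all distributions with variance at most $\sigma^2$.

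Several of our tools are borrowed. Asymptotic e-variables are due to Ignatiadis, Wang and Ramdas \cite{iwr}. In \cite{chugg} one also finds their use for distribution-uniform inference, the tuning of the e-variable to a level chosen in advance, and the device of discarding a bad event on which the statistic is bounded. Our estimator is an M-estimator of Catoni's type, whose connection to e-values is developed in \cite{wangramdas}. Randomized M-estimators appear in Huber's minimax confidence limits \cite{huber}. Recovering the polynomial factor in an exponential bound by a change of measure is classical; see \cite{bahadurrao,talagrand}. Smoothing by a band-limited kernel is the device behind Esseen's smoothing inequality, and extracting randomness from the order of a sample goes back to Elias \cite{elias}.

\subsection{Notation and background}

Let $\calP_\sigma$ be the set of distributions on $\R$ with variance at most $\sigma^2$. Let $\Phibar$ be the upper tail function of the standard normal law, so that $2\Phibar(z_\delta)=\delta$. We use the standard facts that $x\mapsto e^{x^2/2}\Phibar(x)$ is decreasing on $[0,\infty)$, and that it lies between two constant multiples of $1/x$ for $x\geq1$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

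An \emph{estimator} is a measurable map $\R^n\to\R$. It may depend on $n$, $\sigma$ and the target level. By rescaling, we take $\sigma=1$ in all constructions and proofs. For a multiplier $r>0$ we write
\[
\lambda=\frac r{\sqrt n},\qquad \kappa=\frac{r^4}n=n\lambda^4 .
\]
Thus $\lambda$ is the target accuracy. Throughout, $\zeta$ denotes the complex number $1+it$ with $t\in\R$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Truly sub-Gaussian estimation}

\begin{definition}[Minimax failure probability]
For $r>0$, let
\[
R_n(r)=\inf_{\muhat}\ \sup_{P\in\calP_\sigma}P\left(|\muhat-\mu(P)|>\frac{\sigma r}{\sqrt n}\right).
\]
We say that \emph{truly sub-Gaussian estimation is possible} at levels $(\delta_n)$ if
$\limsup_n R_n(z_{\delta_n})/\delta_n\leq1$.
\end{definition}

The supremum is taken at each sample size, so the least favourable distribution may change with $n$. Following \cite{iwr,chugg}, a sequence of nonnegative statistics $(E_n)$ is a \emph{$\calP$-uniform asymptotic e-variable} if $\limsup_n\sup_{P\in\calP}\E_P[E_n]\leq1$.

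\subsection{An asymptotic e-variable and its deficit}\label{sec:evariable}

Fix $P\in\calP_1$ with mean $\mu$ and variance $v\leq1$. Define
\begin{equation}\label{eq:W}
u_i=\lambda(X_i-\mu),\qquad w_i=\arsinh(u_i-\lambda^2),\qquad W=\sum_{i\leq n}w_i .
\end{equation}
We write $u,w$ for generic copies of $u_i,w_i$. The inverse hyperbolic sine is convenient because of the identity
\begin{equation}\label{eq:identity}
e^{\arsinh y}=1+y+\frac{y^2}2-g(y),\qquad g(y):=\frac12\Big(\sqrt{1+y^2}-1\Big)^2 .
\end{equation}
The remainder $g$ is even and satisfies
\begin{equation}\label{eq:gbounds}
\tfrac1{12}\min(y^4,y^2)\leq g(y)\leq\min(y^4,y^2).
\end{equation}
We also need the odd function $h(y)=2y(\sqrt{1+y^2}-1)$, which behaves like $y^3$ near zero.

\begin{definition}[Deficit and skewness]
The \emph{deficit} and the \emph{skewness} of $P$ are
\[
\Delta=n\,\E[g(u)]+\frac{r^2(1-v)}2,\qquad \tau=n\,\E[h(u)] .
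\]
\end{definition}

Replacing $X_i$ by $-X_i$ leaves $\Delta$ unchanged and reverses the sign of $\tau$. The next result is proved in Appendix~\ref{proof:expansion}.

\begin{proposition}\label{prop:expansion}
Let $\lambda\leq1/2$ and $P\in\calP_1$. Then $|\tau|\leq3r\sqrt\Delta$ and
\begin{equation}\label{eq:evalue}
M:=\E[e^W]\leq\exp\left(-\frac{r^2}2-\Delta+C\kappa\right).
\end{equation}
If moreover $\lambda|\zeta|\leq c$, then
\begin{equation}\label{eq:expansion}
\E[e^{\zeta W}]=\exp\left(-\frac{r^2(1+t^2)}2-\Delta+\frac{(\zeta^3-\zeta)\tau}6+\theta\right),
\qquad|\theta|\leq C\big(|t||\zeta|^4\Delta+|\zeta|^5\kappa\big).
\end{equation}
\end{proposition}

By \eqref{eq:evalue}, the statistic $E_n=\exp(W+r^2/2)$ is a $\calP_1$-uniform asymptotic e-variable whenever $\kappa\to0$. By \eqref{eq:expansion} at $t=0$, it is sharp exactly when $\Delta\to0$. Markov's inequality gives $P(W>0)\leq e^{-r^2/2+C\kappa}$, which leads to the multiplier $\sqrt{2\log(2/\delta)}$. The same multiplier arises for the optimally tuned intervals of \cite[Section 3.1]{chugg}.

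The additional information in \eqref{eq:expansion} is that the deficit controls every departure from Gaussian behaviour. The relevant frequencies are $|t|\lesssim1/r$. There, the part of $\theta$ that involves $\Delta$ is of order $\Delta/r$, which is small compared with the gain $\Delta$.

\section{Constructing a Truly Sub-Gaussian Estimator}\label{sec:construct}

Two obstacles remain, which we first describe informally. The skewness term in \eqref{eq:expansion} can be of order $\sqrt\Delta$, and so can exceed the deficit. It is odd in $\tau$, however, and we will cancel it by adding the two tails. The second obstacle is discreteness. If the $w_i$ lie on a lattice of small span $\eta$, then a tail probability can fluctuate by a relative amount of order $\eta$, whereas the deficit is only of order $r^2\eta^2$. We remove this effect by adding a small perturbation, or \emph{dither}, to the estimating equation.

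\subsection{The dithered estimator}\label{sec:estimator}

Split the sample into a first block $X_1,\dots,X_m$ and a second block $X_{m+1},\dots,X_n$, where $m=2\lfloor n/4\rfloor$.

\paragraph{The scale.} The first block determines the size $s\in(0,1]$ of the dither:
\begin{equation}\label{eq:scale}
s^2=\min\Big\{1,\ r\lambda^2+\frac1r\sum_{j\leq m/2}b_j\Big\},\qquad
b_j=\min\big\{\lambda^4(X_{2j-1}-X_{2j})^4,\,1\big\}.
\end{equation}

\paragraph{The shape.} Let $F_s$ be the distribution function whose density is proportional to
\begin{equation}\label{eq:kernel}
(1-x^2)_+^4\left(\frac{\sin(x/(4s))}{x}\right)^4 .
\end{equation}
It is symmetric, continuous, and strictly increasing on $[-1,1]$.

\paragraph{The seed.} Let $N$ be the number of distinct rearrangements of the second block. Let $\ell\in\{1,\dots,N\}$ be the lexicographic rank of the observed arrangement among them. Put $U=(\ell-1/2)/N$ and $J=F_s^{-1}(U)\in(-1,1)$.

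\medskip
The estimator $\muhat_r$ is the unique solution of
\begin{equation}\label{eq:estimator}
\sum_{i\leq n}\arsinh\big(\lambda(X_i-\muhat_r)\big)+J=0 .
\end{equation}
It uses no external randomness. For general $\sigma$, we apply it to $X_i/\sigma$ and multiply the result by $\sigma$.

The left side of \eqref{eq:estimator} is strictly decreasing in $\muhat_r$, so
\begin{equation}\label{eq:event}
\{\muhat_r>\mu+\lambda\}=\{W+J>0\}\subseteq\{W>-1\}.
\end{equation}
Negating the sample preserves $s$ and replaces $U$ by $1-U$, so it negates $\muhat_r$. The lower tail under $P$ is therefore the upper tail under the reflection of $P$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
There are absolute constants $r_0$ and $C_0$ such that, whenever $r_0\leq r\leq\sqrt n/2$,
\[
\sup_{P\in\calP_\sigma}P\left(|\muhat_r-\mu(P)|>\frac{\sigma r}{\sqrt n}\right)\leq2\Phibar(r)\exp\left(\frac{C_0r^4}n\right).
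\]
\end{theorem}

Set $\delta_0=2\Phibar(r_0)$. For a fixed $\delta\leq\delta_0$, the Gaussian lower bound (Theorem~\ref{thm:lower}(a) below) now gives
\[
\delta\leq R_n(z_\delta)\leq\delta\big(1+O(1/n)\big).
\]
The same fact can be stated in terms of sample size.

\begin{corollary}\label{cor:samples}
There are absolute constants $c_1,C_1$ such that the following holds for all $\delta\leq\delta_0$ and $0<\eps\leq c_1\sigma$. If
\[
n\geq\frac{z_\delta^2\sigma^2}{\eps^2}+C_1z_\delta^2 ,
\]
then $\muhat_r\pm\eps$, with $r=\eps\sqrt n/\sigma$, covers $\mu(P)$ with probability at least $1-\delta$ for every $P\in\calP_\sigma$. No estimator has this property if $n<z_\delta^2\sigma^2/\eps^2$.
\end{corollary}

\begin{proof}
Here $\lambda=\eps/\sigma$. Choose $c_1\leq1/2$ with $2C_0c_1^2\leq1/2$, and let $C_1=4C_0$. Then
\[
r^2=n\lambda^2\geq z_\delta^2(1+4C_0\lambda^2)\geq\frac{z_\delta^2}{1-2C_0\lambda^2},
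\]
so $(r^2-z_\delta^2)/2\geq C_0r^2\lambda^2=C_0\kappa$. Since $2\Phibar(r)\leq\delta e^{-(r^2-z_\delta^2)/2}$, Theorem~\ref{thm:main} gives the first claim. The second is Theorem~\ref{thm:lower}(a).
\end{proof}

The additional term is at most $2C_1\log(1/\delta)$ and does not depend on $\eps$. By comparison, the multiplier $\sqrt{2\log(2/\delta)}$ requires an excess of order $(\sigma/\eps)^2\log\log(1/\delta)$ observations.

\subsection{Paying for the normal approximation with the deficit}

Theorem~\ref{thm:main} follows from two estimates. The first loses a constant factor, but it holds for every distribution. It is proved in Appendix~\ref{proof:coarse}.

\begin{proposition}\label{prop:coarse}
There is an absolute constant $A\geq e$ such that, for $1\leq r\leq\sqrt n/2$ and $P\in\calP_1$,
\[
P(W>-1)\leq A\,\Phibar(r)\exp\left(-\frac\Delta2+A\kappa\right).
\]
\end{proposition}

The second applies when the deficit is bounded. Its error is proportional to the deficit, with a coefficient that vanishes as $r$ grows. It is proved in Appendix~\ref{proof:fine}.

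\begin{proposition}\label{prop:fine}
For every $K\geq1$ there are constants $r_K$ and $C_K$ such that, if $r\geq r_K$, $\kappa\leq1$, and $P\in\calP_1$ has $\Delta\leq K$, then
\[
P(|\muhat_r-\mu|>\lambda)\leq2\Phibar(r)\left(e^{-\Delta}+\frac{C_K\Delta}r+C_K\kappa\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=2\log A$. By \eqref{eq:event}, reflection and Proposition~\ref{prop:coarse}, the failure probability is at most $2\Phibar(r)\,Ae^{-\Delta/2+A\kappa}$. If $\Delta>K$, this is at most $2\Phibar(r)e^{A\kappa}$. If $\kappa>1$, it is at most $2\Phibar(r)e^{(A+\log A)\kappa}$.

In the remaining case Proposition~\ref{prop:fine} applies. By convexity, $e^{-\Delta}\leq1-\Delta(1-e^{-K})/K$ on $[0,K]$. Hence $e^{-\Delta}+C_K\Delta/r\leq1$ as soon as $r\geq C_KK/(1-e^{-K})$, and the failure probability is at most $2\Phibar(r)(1+C_K\kappa)$.
\end{proof}

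\section{The Range of Attainable Levels}\label{sec:range}

We now turn to lower bounds. The arguments are of a standard kind. Part (a) is the classical minimaxity of the Gaussian sample mean, part (b) uses scaled Bernoulli laws as in \cite{catoni,dllo}, and part (c) is Le Cam's two-point method. All the distributions involved have variance exactly $\sigma^2$. The proof is in Appendix~\ref{proof:lower}.

\begin{theorem}\label{thm:lower}
For all $n\geq1$ and $r>0$:
\begin{enumerate}
\item[(a)] $R_n(r)\geq2\Phibar(r)$;
\item[(b)] $R_n(r)\geq(1+r^2/n)^{-n}\geq e^{-r^2}$;
\item[(c)] if $r\geq1$, then $R_n(r)\geq c\,\Phibar(r)\exp\big(\min\{r^4/n,\,r^2\}/12\big)$.
\end{enumerate}
\end{theorem}

Part (c) shows that the exponent $r^4/n$ in Theorem~\ref{thm:main} has the right order once it is large. Combining the upper and lower bounds gives our answer to \eqref{eq:question}.

\begin{corollary}\label{cor:range}
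There are absolute constants $\delta_0>0$ and $C_2$ such that truly sub-Gaussian estimation over $\calP_\sigma$ at levels $(\delta_n)$ is
\begin{enumerate}
\item[(i)] possible if $\delta_n\leq\delta_0$ and $\log(1/\delta_n)=o(\sqrt n)$;
\item[(ii)] impossible if $\log(1/\delta_n)\geq C_2\sqrt n$;
\item[(iii)] impossible if $\delta_n=\delta$ is fixed in $[1/4,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $z_\delta^2\leq2\log(1/\delta)$, claim (i) follows from Theorem~\ref{thm:main}. Since $z_\delta^2\geq\log(1/\delta)$ for small $\delta$, Theorem~\ref{thm:lower}(c) gives $R_n(z_{\delta_n})\geq2\delta_n$ under the hypothesis of (ii), provided $C_2$ is large.

For (iii), let $f(r)=e^{-r^2}-2\Phibar(r)$, so that $f(0)=0$. The derivative $f'(r)$ has the sign of $(2\pi)^{-1/2}-re^{-r^2/2}$, which changes once on $[0,1.2]$, from positive to negative. Also $f(1.2)>0.236-0.231>0$. Thus $f>0$ on $(0,1.2]$. As $z_{1/4}<1.2$, Theorem~\ref{thm:lower}(b) gives $R_n(z_\delta)\geq\delta+f(z_\delta)$ for all $n$.
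\end{proof}

\begin{remark}[On external randomization]
Parts (a) and (c) of Theorem~\ref{thm:lower} also hold for randomized estimators, with the same proofs. Part (b), and hence claim (iii), uses the fact that an estimator is a function of the data alone, as in \cite{dllo}.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

At all sufficiently small fixed levels, the Gaussian law is asymptotically least favourable among distributions with a given variance bound. The textbook interval length can therefore be guaranteed uniformly, without a third moment or uniform integrability, if the sample mean is replaced by a different centre. The argument uses an e-variable as a change of measure, and it uses the amount by which that e-variable fails to be sharp to absorb the error of the normal approximation.

Three questions are left open. First, the best value of $\delta_0$ is unknown. We have shown only that it is positive and less than $1/4$, and our constants are not designed to reach a level such as $0.05$. Second, our estimator depends on $\delta$. We do not know whether one estimator can satisfy \eqref{eq:question} simultaneously for all $\delta$ in the range of Corollary~\ref{cor:range}(i). Third, the estimator uses the variance bound. Some such bound is needed to report an interval of fixed length, but a point estimator might attain the Gaussian quantile without it.

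\appendix

\section{Omitted Proofs}\label{app:proofs}

Apart from Appendix~\ref{proof:lower}, we assume throughout that $P\in\calP_1$ and $\lambda\leq1/2$.

\subsection{Proof of Proposition~\ref{prop:expansion}}\label{proof:expansion}

Since $h(y)^2=8y^2g(y)$ and $n\E[u^2]\leq r^2$, the Cauchy--Schwarz inequality gives $\tau^2\leq8r^2\Delta$.

For real $y$, define
\[
H(\zeta,y)=e^{\zeta\arsinh y}-1-\zeta y-\frac{\zeta^2y^2}2-\frac{(\zeta^3-\zeta)h(y)}6 .
\]
By \eqref{eq:identity}, $H(1,y)=-g(y)$. We have $\arsinh y=y-y^3/6+O(y^5)$ and $h(y)=y^3+O(y^5)$. Hence, for every $\zeta$, the Taylor coefficients of $H$ in $y$ vanish up to order three, and the same is true of
\[
\partial_\zeta H=(\arsinh y)\,e^{\zeta\arsinh y}-y-\zeta y^2-\frac{(3\zeta^2-1)h(y)}6 .
\]
On $|y|\leq1$, the fourth $y$-derivative of this function is at most $C|\zeta|^4$ in modulus, so $|\partial_\zeta H|\leq C|\zeta|^4y^4$. On $|y|>1$, each of its terms is at most $C|\zeta|^2y^2$, because $|e^{\zeta\arsinh y}|\leq1+2|y|$. Integrating from $1$ to $\zeta$ and using \eqref{eq:gbounds}, we get
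\begin{equation}\label{eq:Hbound}
|H(\zeta,y)+g(y)|\leq C|t||\zeta|^4g(y).
\end{equation}

Now take $y=u-\lambda^2$, so that $n\E[y]=-r^2$ and $n\E[y^2]=r^2v+\kappa$. Both $|g'(x)|$ and $|h'(x)|$ are at most $3x^2$, so
\[
n\E|g(y)-g(u)|+n\E|h(y)-h(u)|\leq Cn\lambda^2(\lambda^2+\lambda^4)\leq C\kappa .
\]
Let $a(\zeta)=\E[e^{\zeta w}]-1$. Taking expectations in the definition of $H$ and using \eqref{eq:Hbound},
\[
na(\zeta)=-\zeta r^2+\frac{\zeta^2r^2v}2+\frac{(\zeta^3-\zeta)\tau}6-n\E[g(u)]+O\big(|t||\zeta|^4\Delta+|\zeta|^5\kappa\big).
\]
Observe that $-\zeta r^2+\zeta^2r^2/2=-r^2(1+t^2)/2$ and $|\zeta^2-1|\leq2|t||\zeta|$. Therefore
\begin{equation}\label{eq:na}
na(\zeta)=-\frac{r^2(1+t^2)}2-\Delta+\frac{(\zeta^3-\zeta)\tau}6+O\big(|t||\zeta|^4\Delta+|\zeta|^5\kappa\big).
\end{equation}
At $t=0$, the inequality $M=(1+a(1))^n\leq e^{na(1)}$ gives \eqref{eq:evalue}.

Finally, treating $|y|\leq1$ and $|y|>1$ separately as above gives $|e^{\zeta\arsinh y}-1-\zeta y|\leq C|\zeta|^2y^2$. Hence $|a(\zeta)|\leq C|\zeta|^2\lambda^2$. If $\lambda|\zeta|\leq c$, then $|a(\zeta)|\leq1/2$ and $n\log(1+a(\zeta))=na(\zeta)+O(|\zeta|^4\kappa)$. Together with \eqref{eq:na}, this proves \eqref{eq:expansion}. \qed

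\subsection{Proof of Proposition~\ref{prop:coarse}}\label{proof:coarse}

Let $Q$ be the law of the sample with density $e^W/M$ with respect to $P$. Under $Q$ the observations are iid, each with density $p=e^w/\E[e^w]$ with respect to its original law. By \eqref{eq:identity}, $3/4\leq\E[e^w]\leq1$. Hence
\begin{equation}\label{eq:density}
p\leq C(1+|u|)\quad\text{everywhere},\qquad p\geq\tfrac14\quad\text{on }\{|u|\leq1\}.
\end{equation}
Expectations without a subscript are taken under $P$. Write $\varphi(t)=\E_Q[e^{itw}]$.

The next lemma identifies a scale $\eta$ below which $W$ may be discrete, and bounds that scale by the deficit.

\begin{lemma}\label{lem:eta}
Suppose that $\Delta\leq r^2/100$. There is a number $\eta\in[2\lambda,1]$, depending only on $P$, $n$ and $r$, such that:
\begin{enumerate}
\item[(i)] $\eta^2\leq C(\Delta+\kappa)/r^2$;
\item[(ii)] either $\eta=2\lambda$, or $\E[u^2\ind{\eta\leq|u|\leq1}]\geq\lambda^2/4$;
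\item[(iii)] $1-|\varphi(t)|^2\geq c\lambda^2t^2$ for all $|t|\leq1/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gbounds} and the definition of $\Delta$,
\[
n\E[u^2\ind{|u|\leq1}]\geq r^2v-12n\E[g(u)]\geq r^2-12\Delta\geq\tfrac34r^2 .
\]
Let $\eta_0$ be the smallest $x$ with $\E[u^2\ind{|u|\leq x}]\geq\lambda^2/2$. Then $0<\eta_0\leq1$ and $\E[u^2\ind{|u|<\eta_0}]\leq\lambda^2/2$. It follows that $\E[u^2\ind{\eta_0\leq|u|\leq1}]\geq\lambda^2/4$, and so $\Delta\geq\eta_0^2r^2/48$ by \eqref{eq:gbounds}. Put $\eta=\max(\eta_0,2\lambda)$. Since $\lambda^2=\kappa/r^2$, claims (i) and (ii) hold.

For (iii), let $(u',w')$ be an independent copy of $(u,w)$, and set $B=\{|u|\leq\eta\}$ and $B'=\{|u'|\leq\eta\}$. On $B\cap B'$ we have $c|u-u'|\leq|w-w'|\leq2\eta$. We also have $1-\cos x\geq x^2/3$ for $|x|\leq2$. By \eqref{eq:density}, for $|t|\leq1/\eta$,
\begin{align*}
1-|\varphi(t)|^2=\E_Q\big[1-\cos t(w-w')\big]
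&\geq ct^2\,\E\big[(u-u')^2\mathbf 1_{B\cap B'}\big]\\
&=2ct^2\Big(P(B)\,\E[u^2\mathbf 1_B]-\big(\E[u\mathbf 1_B]\big)^2\Big).
\end{align*}
Chebyshev's inequality gives $P(B)\geq3/4$, and $\E[u^2\mathbf 1_B]\geq\lambda^2/2$ by the choice of $\eta$. Since $\E[u]=0$,
\[
\big(\E[u\mathbf 1_B]\big)^2=\big(\E[u\mathbf 1_{B^c}]\big)^2\leq P(B^c)\,\E[u^2\mathbf 1_{B^c}]\leq\lambda^2/8 .
\]
The bracket above is therefore at least $\lambda^2/4$.
\end{proof}

Write $W=W'+W''$ for the contributions of the first and second blocks, and continue to assume that $\Delta\leq r^2/100$. The second block has at least $n/2$ terms, so Lemma~\ref{lem:eta}(iii) gives
\begin{equation}\label{eq:cf}
|\E_Q[e^{itW''}]|=|\varphi(t)|^{n-m}\leq e^{-cr^2t^2},\qquad|t|\leq1/\eta .
\end{equation}
Esseen's concentration inequality \cite{esseen} states that a real random variable with characteristic function $f$ lies in any interval of length one with probability at most $C\int_{-1}^1|f(t)|\dd t$. For $W''$ under $Q$, this bound is at most $C/r$. Let $D$ be any event determined by the first block. Conditioning on that block and summing over unit intervals, we obtain
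\begin{equation}\label{eq:anti}
P(D,\,W>-1)=M\,\E_Q\big[\mathbf 1_De^{-W}\ind{W>-1}\big]\leq\frac{CM\,Q(D)}r .
\end{equation}

If $\Delta\leq r^2/100$, the proposition follows from \eqref{eq:anti}, with $D$ the sure event, and \eqref{eq:evalue}. If $\Delta>r^2/100$, then $e^{-\Delta/2}\leq C/r$, and it follows from Markov's inequality $P(W>-1)\leq eM$ and \eqref{eq:evalue}. \qed

\subsection{Two properties of the dither}

The first lemma says that the dither barely affects low frequencies and suppresses high ones. Let $L_s(\zeta)=\int e^{\zeta x}\dd F_s(x)$.

\begin{lemma}\label{lem:kernel}
For $0<s\leq1$, we have $|L_s(\zeta)|\leq e$ and $|L_s(\zeta)-1|\leq C|\zeta|^2s^2$ for all $t$. Moreover, $|L_s(\zeta)|\leq Ct^{-4}$ for $|t|\geq2/s$.
\end{lemma}

\begin{proof}
Let $k$ be the probability density proportional to $(\sin(x/4)/x)^4$. It has finite variance, and its characteristic function $\widehat k$ vanishes outside $[-1,1]$. Let $\chi(x)=(1-x^2)_+^4$. The density of $F_s$ is $\chi(x)k(x/s)/(sZ_s)$, where
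\[
Z_s=\int\chi(sx)k(x)\dd x\geq\int\chi(x)k(x)\dd x>0 .
\]
Thus $F_s$ is centered, is supported on $[-1,1]$, and has variance at most $Cs^2$. Since $|e^{\zeta x}-1-\zeta x|\leq C|\zeta|^2x^2$ for $|x|\leq1$, the first two bounds follow.

The function $\chi(x)e^x$ is compactly supported and three times continuously differentiable, and its fourth derivative has bounded variation. So its Fourier transform $\gamma(\xi)=\int\chi(x)e^xe^{i\xi x}\dd x$ is $O(|\xi|^{-5})$. Applying Fourier inversion to $k$,
\[
Z_sL_s(\zeta)=\frac1{2\pi}\int_{|\xi|\leq1/s}\widehat k(s\xi)\,\gamma(t-\xi)\dd\xi .
\]
If $|t|\geq2/s$, then $|t-\xi|\geq|t|/2$ in this integral, which is therefore $O(t^{-4})$.
\end{proof}

The second lemma says that the scale \eqref{eq:scale} is small on average, but is rarely smaller than $2\eta$.

\begin{lemma}\label{lem:scale}
Suppose that $\Delta\leq r^2/100$, that $\eta\leq1/2$, and that $r$ exceeds a sufficiently large absolute constant. Let $G=\{s\geq2\eta\}$. Then
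\[
\E_Q[s^2]\leq\frac{C(\Delta+\kappa)}r,\qquad Q(G^c)\leq\frac{C\Delta}{r^4}.
\]
\end{lemma}

\begin{proof}
Write $u,u'$ for $u_{2j-1},u_{2j}$, so that $b_j=\min\{(u-u')^4,1\}$. Then $b_j\leq16\min(u^4,1)+16\min(u'^4,1)$. By \eqref{eq:density} and \eqref{eq:gbounds}, $\E_Q[\min(u^4,1)]\leq C\E[g(u)]$. Hence
\begin{equation}\label{eq:bsum}
\E_Q\Big[\sum_jb_j\Big]\leq C\Delta .
\end{equation}
As $r\lambda^2=\kappa/r$, this proves the first bound.

If $\eta=2\lambda$, then $s^2\geq\min(1,r\lambda^2)\geq4\eta^2$ once $r\geq16$, and $G$ always occurs. Otherwise, put $a_j=\sqrt{b_j}\,\ind{|u-u'|\geq\eta/4}$. These variables are independent, and $b_j\geq\eta^2a_j/16$. On the event $\{\eta\leq|u|\leq1,\ |u'|\leq3\eta/4\}$ we have $a_j\geq u^2/16$. Since $\eta\geq2\lambda$, Chebyshev's inequality gives $P(|u'|\leq3\eta/4)\geq5/9$. By \eqref{eq:density} and Lemma~\ref{lem:eta}(ii), $\E_Q[a_j]\geq c\lambda^2$.

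There are at least $n/6$ pairs, so $\E_Q[\sum_ja_j]\geq cr^2$. Since $a_j^2\leq b_j$, the variance of this sum under $Q$ is at most $C\Delta$ by \eqref{eq:bsum}. By Chebyshev's inequality, $\sum_ja_j\geq cr^2/2$ outside an event of $Q$-probability at most $C\Delta/r^4$. Outside that event, $r^{-1}\sum_jb_j\geq cr\eta^2/32\geq4\eta^2$ for large $r$, and so $G$ occurs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fine}}\label{proof:fine}

In this proof, constants may depend on $K$, and $r$ is large in terms of $K$. Put $\omega=\Delta+\kappa\in(0,K+1]$. Then $\lambda=\sqrt\kappa/r\leq1/2$, $\Delta\leq r^2/100$, and $\eta\leq C\sqrt\omega/r\leq1/2$, so the preceding lemmas apply. Also $M\leq Ce^{-r^2/2}$ by \eqref{eq:evalue}. Call a quantity \emph{negligible} if its modulus is at most
\[
Ce^{-r^2/2}\left(\frac\Delta{r^2}+\frac\kappa r\right).
\]
In particular, $M\omega/r^2$ and $M\kappa/r$ are negligible. Because $e^{-r^2/2}\leq Cr\Phibar(r)$, it suffices to show that the failure probability is at most $2\Phibar(r)e^{-\Delta}$ plus a negligible quantity.

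\paragraph{Step I: replacing the seed.} Let $J^*=F_s^{-1}(U^*)$, where $U^*$ is uniform on $(0,1)$ and independent of the sample. Condition on the first block and on the multiset of values in the second block. This fixes $W$, $s$ and $N$. By exchangeability, $U$ is conditionally uniform on $\{(\ell-1/2)/N:1\leq\ell\leq N\}$. The conditional probabilities of $\{W+J>0\}$ and $\{W+J^*>0\}$ therefore differ by at most $1/N$, and both vanish if $W\leq-1$.

Let $D_0$ be the event that all observations in the second block are equal. Outside $D_0$ we have $N\geq n-m\geq n/2$. Consequently,
\[
P(W+J>0)\leq P(W+J^*>0)+\frac2nP(W>-1)+eM\,Q(D_0).
\]
The middle term is negligible by \eqref{eq:anti}, since $1/n\leq\kappa$. For the last term, let $q$ be the largest mass of an atom of $w$ under $Q$. Then $|\varphi(t)|\geq2q-1$ for all $t$, so Lemma~\ref{lem:eta}(iii) at $t=1/\eta$ gives $1-q\geq c\lambda^2/\eta^2$. Hence
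\[
Q(D_0)\leq q^{\,n-m-1}\leq e^{-cr^2/\eta^2}\leq\frac{C\eta^2}{r^2}\leq\frac{C\omega}{r^4},
\]
and the last term is negligible too.

\paragraph{Step II: Fourier inversion.} The event $G$ of Lemma~\ref{lem:scale} depends only on the first block. By that lemma and \eqref{eq:anti}, $P(G^c,\,W+J^*>0)$ is negligible.

For fixed $s$, the function $x\mapsto e^{-x}(1-F_s(-x))$ is continuous and integrable. Its integral against $e^{-itx}$ equals $L_s(\zeta)/\zeta$, which is integrable in $t$ by Lemma~\ref{lem:kernel}. Fourier inversion gives
\[
1-F_s(-x)=\frac1{2\pi}\int_\R e^{\zeta x}L_s(\zeta)\frac{\mathrm dt}\zeta .
\]
On $G$ we have $|L_s(\zeta)|\leq Ct^{-4}$ for all $|t|\geq1/\eta$, so Fubini's theorem applies. Taking $x=W$ and using the independence of the two blocks under $Q$,
\begin{equation}\label{eq:inversion}
P(G,\,W+J^*>0)=\frac M{2\pi}\int_\R\E_Q\big[\mathbf 1_G\,L_s(\zeta)\,e^{itW'}\big]\,\varphi(t)^{n-m}\,\frac{\mathrm dt}\zeta .
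\end{equation}
We simplify the right side in three stages.

First, the range $|t|>1/\eta$ contributes at most $CM\eta^4\leq CM\omega/r^2$, which is negligible.

Second, on the range $|t|\leq1/\eta$ we replace $\mathbf 1_GL_s(\zeta)$ by $1$. By Lemmas~\ref{lem:kernel} and~\ref{lem:scale} and by \eqref{eq:cf}, the error is at most
\[
CM\int_\R\Big(Q(G^c)+|\zeta|^2\,\E_Q[s^2]\Big)e^{-cr^2t^2}\dd t\leq\frac{CM\omega}{r^2}.
\]
After this replacement, $M$ times the integrand is $M\varphi(t)^n/\zeta=\E[e^{\zeta W}]/\zeta$.

Third, let $T=\max(1,\omega^{-1/10})$. Then $\eta T\leq C/r\leq1$. By \eqref{eq:cf}, the range $T<|t|\leq1/\eta$ contributes at most
\[
CM\int_{|t|>T}e^{-cr^2t^2}\dd t\leq CM(rT)^{-10}\leq\frac{CM\omega}{r^2}.
\]
Together with \eqref{eq:event} and Step I, we have shown that
\begin{equation}\label{eq:central}
P(\muhat_r>\mu+\lambda)\leq\frac1{2\pi}\int_{-T}^T\E[e^{\zeta W}]\frac{\mathrm dt}\zeta+\text{negligible}.
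\end{equation}
This integral and those below are real, by conjugate symmetry in $t$.

\paragraph{Step III: expanding the integrand.} For $|t|\leq T$ we have $|\zeta|^5\omega\leq C$ and $\lambda|\zeta|\leq C/r$. So \eqref{eq:expansion} applies with $\theta$ bounded, and $|e^\theta-1|\leq C|\theta|$. Write
\[
\frac{(\zeta^3-\zeta)\tau}6=i\alpha+\beta,\qquad\alpha=\frac{\tau t}3,\qquad\beta=-\frac{\tau(3t^2+it^3)}6 .
\]
Since $|\tau|\leq3r\sqrt K$, we have $|\operatorname{Re}\beta|\leq r^2t^2/4$ for large $r$. Dropping $\theta$ therefore changes \eqref{eq:central} by at most
\[
Ce^{-r^2/2}\int_\R e^{-r^2t^2/4}\big(|t||\zeta|^3\Delta+|\zeta|^4\kappa\big)\dd t,
\]
which is negligible. Hence
\begin{equation}\label{eq:onetail}
P(\muhat_r>\mu+\lambda)\leq\frac{e^{-\Delta}}{2\pi}\int_{-T}^Te^{-r^2(1+t^2)/2}\,e^{i\alpha+\beta}\,\frac{\mathrm dt}\zeta+\text{negligible}.
\end{equation}

\paragraph{Step IV: adding the two tails.} Reflecting $P$ preserves $\Delta$ and $T$ and reverses the sign of $\tau$. So the lower tail satisfies \eqref{eq:onetail} with $e^{-i\alpha-\beta}$ in place of $e^{i\alpha+\beta}$. Adding the two bounds,
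\[
P(|\muhat_r-\mu|>\lambda)\leq\frac{e^{-\Delta}}\pi\int_{-T}^Te^{-r^2(1+t^2)/2}\cosh(i\alpha+\beta)\,\frac{\mathrm dt}\zeta+\text{negligible}.
\]
From $\cosh(i\alpha+\beta)=\cos\alpha\cosh\beta+i\sin\alpha\sinh\beta$ we get
\[
|\cosh(i\alpha+\beta)-\cos\alpha|\leq C\big(|\alpha||\beta|+|\beta|^2\big)e^{|\operatorname{Re}\beta|}\leq C\tau^2\big(|t|^3+t^6\big)e^{r^2t^2/4}.
\]
Replacing $\cosh(i\alpha+\beta)$ by $\cos\alpha$ thus costs at most $Ce^{-r^2/2}\tau^2/r^4$. This is negligible, because $\tau^2\leq9r^2\Delta$.

The function $\cos\alpha$ is even in $t$, so only the even part $1/(1+t^2)$ of $1/\zeta$ contributes to the remaining integral. That part is positive, so we may bound $\cos\alpha$ by one:
\[
\frac1\pi\int_{-T}^Te^{-r^2(1+t^2)/2}\,\frac{\cos\alpha}{1+t^2}\dd t\leq\frac1\pi\int_\R\frac{e^{-r^2(1+t^2)/2}}{1+t^2}\dd t=2\Phibar(r).
\]
The last identity holds because both sides equal one at $r=0$ and have the same derivative for $r>0$. This completes the proof. \qed

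\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}

\paragraph{Part (a).} Let the data be $N(\mu,1)$, with prior $\mu\sim N(0,V)$. The posterior is Gaussian with variance $1/(n+1/V)$. Every interval of half-length $r/\sqrt n$ therefore misses posterior mass at least $2\Phibar\big(r\sqrt{1+1/(nV)}\big)$. The maximal risk is at least the Bayes risk, and we let $V\to\infty$.

\paragraph{Part (b).} By symmetry, assume that the estimator satisfies $\muhat(0,\dots,0)\leq0$. For $b>\lambda$, let $P$ put mass $1/(1+b^2)$ at $0$ and the remaining mass at $(1+b^2)/b$. This law has mean $b$ and variance one. With probability $(1+b^2)^{-n}$ all observations are zero, and the error is then at least $b$. Let $b\downarrow\lambda$.

\paragraph{Part (c).} For $b>\lambda$, let $P_+$ and $P_-$ be the laws on $\{-\sqrt{1+b^2},\sqrt{1+b^2}\}$ with means $b$ and $-b$. Both have variance one. A sample whose signs sum to $S$ has probability
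\[
2^{-n}(1+b^2)^{-n/2}e^{\pm S\arsinh b}
\]
under $P_\pm$. No estimate is within $\lambda$ of both means. The two failure probabilities therefore add up to at least the sum, over all samples, of the smaller of the two likelihoods. Letting $b\downarrow\lambda$,
\[
R_n(r)\geq\frac12(1+\lambda^2)^{-n/2}\,\E\big[e^{-|S_n|\arsinh\lambda}\big],
\]
where $S_n$ is a sum of $n$ independent uniform signs.

By Stirling's formula, $\Pr(|S_n|\leq x)\geq cx/\sqrt n$ for $1\leq x\leq\sqrt n$. If $\lambda\leq1$, take $x=1/\lambda$ and use $\arsinh\lambda\leq\lambda$. If $\lambda>1$, take $x=1$ and use $e^{\arsinh\lambda}\leq3\lambda$. In both cases the expectation is at least $c/r$. Finally, $x-\log(1+x)\geq\min(x^2,x)/6$ for $x\geq0$, so
\[
(1+\lambda^2)^{-n/2}\geq\exp\left(-\frac{r^2}2+\frac{\min\{r^4/n,\,r^2\}}{12}\right).
\]
The claim follows from $\Phibar(r)\leq e^{-r^2/2}/r$. \qed

\end{document}
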